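\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\rG{\mathrm{G}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Ind{\mathrm{Ind}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Nrd{\mathrm{Nrd}}
\def\St{\mathrm{St}}
\def\st{\mathrm{st}}
\def\Sp{\mathrm{Sp}}
\def\art{\mathrm{art}}
\def\rZ{\mathrm{Z}}
\def\rI{\mathrm{I}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\def\cE{\mathcal{E}}
\def\bJ{\mathbf{J}}
\def\Ql{\overline{\mathbb{Q}}_{\ell}}
\def\Zl{\overline{\mathbb{Z}}_{\ell}}
\def\rl{\mathbf{r}_{\ell}}

\begin{document}

\title{$\ell$-modular $L$-packets of $\SL_n(F)$ and its inner forms}
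\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the irreducible smooth $\overline{\mathbb{F}}_{\ell}$-representations of $\SL_m(D)$, where $D$ is a central division algebra over a non-archimedean local field $F$ and $\ell$ is any prime other than the residual characteristic. For each irreducible representation of $\GL_m(D)$, we compute from its Langlands parameter the stabiliser and the multiplicity of the components of its restriction to $\SL_m(D)$. For $\SL_n(F)$, a packet is a torsor under a finite quotient of $F^{\times}$ which is read from the characteristic polynomials of the parameter. When $\ell$ divides $n$, this quotient can be larger than the component group of the centraliser of the parameter. We deduce that the components of supercuspidal representations lift to characteristic zero, and we exhibit a cuspidal representation of $\SL_4(F)$ which does not lift.
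\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. We fix a prime $\ell\neq p$ and put $k=\overline{\mathbb{F}}_{\ell}$. Let $D$ be a central division $F$-algebra of dimension $d^2$, and put $n=md$, $\rG=\GL_m(D)$ and $\rG'=\SL_m(D)$. The reduced norm identifies $\rG/\rG'$ with $F^{\times}$.

An irreducible smooth representation $\pi$ of $\rG$ restricts to $\rG'$ as a finite direct sum
\begin{equation}\label{eq:res}
\pi\vert_{\rG'}\cong\bigoplus_{x\in F^{\times}/T(\pi)}(\tau^x)^{\oplus c(\pi)},
\end{equation}
where the $\tau^x$ are the distinct conjugates of an irreducible representation $\tau$. They form the \textbf{$L$-packet} of $\pi$. The $L$-packets partition the irreducible representations of $\rG'$, and two irreducible representations of $\rG$ have the same packet exactly when they differ by a character. To classify the irreducible representations of $\rG'$ one therefore has to find, for every $\pi$:
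\begin{itemize}
\item the \textbf{stabiliser} $T(\pi)\subset F^{\times}$;
\item the \textbf{multiplicity} $c(\pi)$.
\end{itemize}

For complex representations this was done in \cite{GK} when $D=F$ (see also \cite{Ta}), and in \cite{HS} and \cite{ABPS} in general. The answer is given by the component group of the centraliser of the parameter.

For $k$-representations, the classification for $\rG$ is known by \cite{V2} and \cite{MS1}. Cui studied the cuspidal representations and types of $\SL_n(F)$ in \cite{C1}, and the decomposition of its category of representations in \cite{C2} and \cite{C3}. The packets of $\SL_2(F)$ were described in \cite{CLL} under some restrictions on the characteristics, and in all cases by Henniart and Vign\'eras \cite{HV}.

When $D=F$ and $\ell\nmid n$, the complex argument by Whittaker models and self-twists carries over. When $\ell$ divides $n$ it does not, because a $k$-character cannot detect the $\ell$-part of $F^{\times}/T(\pi)$. Indeed, it is shown in \cite{HV} that for $n=\ell=2$ every parameter has connected centraliser, while packets have $1$, $2$ or $4$ elements. For the finite groups $\SL_n(\mathbb{F}_q)$ this difficulty was overcome by Kleshchev and Tiep \cite{KT}. In this article we solve the problem over $F$, for all $m$, $D$ and $\ell\neq p$, and in any characteristic of $F$.

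\subsection{Main results}

The irreducible $k$-representations $\rZ(\phi)$ of $\rG$ are indexed by the $n$-dimensional Weil--Deligne parameters $\phi=\bigoplus_j r_j\otimes\Sp(j)$ which are relevant for $D$ (see Section \ref{sec:par}). Here each $r_j$ is a semisimple $k$-representation of the Weil group $W_F$. Let $\art:W_F\rightarrow F^{\times}$ be the reciprocity map, and define
\begin{equation}\label{eq:N}
N_{\phi}=\big\langle\,\art(w)^i\ :\ w\in W_F,\ i\geq1,\ \mathrm{tr}\big({\textstyle\bigwedge^i}r_j(w)\big)\neq0\text{ for some }j\,\big\rangle .
\end{equation}
This is an open subgroup of finite index of $F^{\times}$.

\begin{thm}[Corollary \ref{cor:split}]
Let $\phi$ be an $n$-dimensional $k$-parameter and $\rZ(\phi)$ the corresponding representation of $\GL_n(F)$. Its restriction to $\SL_n(F)$ is multiplicity-free, and $F^{\times}/N_{\phi}$ permutes the components simply transitively.

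The choice of a non-trivial character of $F$ gives a bijection between the irreducible $k$-representations of $\SL_n(F)$ and the pairs $(\phi,x)$, where $\phi$ is taken up to twist and $x\in F^{\times}/N_{\phi}$.
\end{thm}

For inner forms there are multiplicities. The group $X_{\phi}=\Hom(F^{\times}/N_{\phi},k^{\times})$ carries an explicit alternating form $\omega_{\phi}$, which depends only on $\phi$ and $d$ (see (\ref{eq:omega})). Let $X_{\phi}^0$ be its radical. Define $T_{\phi}\supset N_{\phi}$ by letting $T_{\phi}/N_{\phi}$ be the group of elements of $F^{\times}/N_{\phi}$ which have order prime to $\ell$ and are killed by $X_{\phi}^0$.

\begin{thm}[Theorem \ref{thm:main}]
For every irreducible $k$-representation $\pi=\rZ(\phi)$ of $\GL_m(D)$, we have
$$T(\pi)=T_{\phi},\qquad c(\pi)^2=[X_{\phi}:X_{\phi}^0].$$
\end{thm}

As an application, the components of a supercuspidal representation of $\rG$ lift to $\Ql$ (Corollary \ref{cor:lift}). Example \ref{ex} closes the article. It shows that the packet of the trivial parameter of $\SL_{\ell}(F)$ has $\ell^2$ elements when $\ell$ divides $q-1$. It also shows that the lifting theorem of \cite{HV} for $\SL_2(F)$ fails for cuspidal representations of $\SL_4(F)$.

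\subsection{Structure of this paper}

Our proof of Lemma \ref{lem:fin} adapts an idea of Cui \cite{C2}: one restricts the projective cover of the finite part of a type from $\GL$ to $\SL$, and studies its summands through their lifts to characteristic zero. In \cite{C2} this shows that conjugate representations can lie in one block. We use it to bound the number of distinct conjugates in the finite group case. Distinct conjugates have distinct projective covers, and these are distinguished by ordinary characters, on which twists of $\ell$-power order do act.

Section \ref{sec:prel} collects the known results we need, and attaches to $\pi$ a subgroup $N(\pi)$ of index $c(\pi)^2$ in $T(\pi)$. Section \ref{sec:N} proves that $N(\rZ(\phi))=N_{\phi}$. For one inclusion we reduce to a single type, by following constituents of multiplicity one in Jacquet modules, and then use projective covers. For the other we find $\rZ(\phi)$ with multiplicity one in the reduction of an $\ell$-adic representation with a prescribed self-twist, a device which comes from \cite{KT}. Section \ref{sec:packets} computes the multiplicities by comparison with \cite{HS} and \cite{ABPS}, and treats lifting.

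\section{Preliminary}\label{sec:prel}

\subsection{Notations}

All representations and characters are smooth, and $R$ denotes $k$ or $\Ql$. We fix an isomorphism $\Ql\cong\mathbb{C}$, and use the positive square root of $q$ and its reduction.

\begin{itemize}
\item $\rG_m=\GL_m(D)$, and $\times$ is normalised parabolic induction.
\item A character $\chi$ of $F^{\times}$ is viewed on $\rG_m$ through the reduced norm $\Nrd$, and on $W_F$ through $\art$. The twist of $\pi$ by $\chi$ is written $\pi\chi$.
\item $\rG[A]=\Nrd^{-1}(A)$, for an open subgroup $A$ of finite index of $F^{\times}$.
\item $\rl$ is the semisimplified reduction modulo $\ell$ of an integral representation of finite length.
\item $\chi^{\natural}$ is the Teichm\"uller lift of a $k$-character $\chi$.
\end{itemize}

The reduction $\rl$ commutes with parabolic induction and does not depend on the lattice \cite[II.4.14, II.5.11]{V1}. The latter property is checked on the vectors fixed by open pro-$p$ subgroups, so it also holds for the groups $\rG[A]$.

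\subsection{Restriction to $\rG'$}

The decomposition (\ref{eq:res}), and the facts on $L$-packets stated after it, hold over $R$ by \cite[\S\S2--3]{HV}. For an irreducible $R$-representation $\pi$ of $\rG$, let $X(\pi)$ be the group of $R$-characters $\chi$ with $\pi\chi\cong\pi$. Choose isomorphisms $I_{\chi}:\pi\chi\rightarrow\pi$. The relation $I_{\chi}I_{\chi'}=\omega_{\pi}(\chi,\chi')I_{\chi'}I_{\chi}$ defines an alternating form $\omega_{\pi}$ on $X(\pi)$. We need Clifford theory in the following form.

\begin{prop}\label{prop:cliff}
There is an open subgroup $N(\pi)\subset T(\pi)$ of index $c(\pi)^2$, this index being invertible in $R$, with the following properties.
\begin{enumerate}
\item $X(\pi)=\Hom(F^{\times}/N(\pi),R^{\times})$, and $\dim\End_{\rG[A]}(\pi)=[F^{\times}:AN(\pi)]$.
\item If $R=k$ and $F^{\times}/A$ is an $\ell$-group, then $\pi$ is induced from $\rG[A]$ if and only if $N(\pi)\subset A$.
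\item Let $\chi,\chi'\in X(\pi)$ and $A=\ker\chi\cap\ker\chi'$. Then $\omega_{\pi}(\chi,\chi')=1$ if and only if $\pi\vert_{\rG[A]}$ is multiplicity-free, if and only if $\pi$ is induced from $\rG[A]$.
\item The radical of $\omega_{\pi}$ consists of the $R$-characters trivial on $T(\pi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $T=T(\pi)$. The group $\rG$ acts by conjugation on $\cE=\End_{\rG'}(\pi)$. The action is smooth, since $\pi\vert_{\rG'}$ is finitely generated, and it is trivial on $\rG'$ and on the centre. So it factors through a finite quotient of $F^{\times}$. Its fixed points are the scalars. The simple factors of $\cE$ are permuted simply transitively by $F^{\times}/T$. Let $\End(W)$ be one of them, so that $\dim W=c(\pi)$ and $\End(W)^T=R$. Define $N=N(\pi)$ as the kernel of the action of $T$ on $\End(W)$.

Each $t\in T$ acts as conjugation by some $u_t\in\GL(W)$. The commutators of the $u_t$ define an alternating form on $T$ with values in $R^{\times}$. If $t$ is in its radical, then $u_t$ is $T$-fixed, hence scalar. So the form is non-degenerate on $T/N$, and $[T:N]$ is invertible in $R$. The $u_t$ provide an invertible eigenvector for each character of $T/N$, hence all the eigenspaces have dimension one. Thus $\End(W)\cong R[T/N]$, and $\cE\cong R[F^{\times}/N]$ as a representation of $F^{\times}$. This gives the index and (1), because the eigenvectors in $\cE$ are the multiples of the $I_{\chi}$.

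If $\pi$ is induced from $\rG[A]$, then $\dim\cE^A\geq[F^{\times}:A]$, so $N\subset A$. In the situation of (2), $N\subset A$ implies $T\subset A$, and $\pi$ is always induced from $\rG[T]$. This proves (2).

In (3), the algebra $\cE^A$ has dimension $[F^{\times}:A]$ and is generated by $I_{\chi}$ and $I_{\chi'}$. It is commutative exactly when $\pi\vert_{\rG[A]}$ is a sum of $[F^{\times}:A]$ pairwise non-isomorphic conjugates, that is, when $\pi$ is induced from $\rG[A]$.

For (4), if $\chi$ is trivial on $T$, then $I_{\chi}\in\cE^T$ is central. Conversely, the components of the $I_{\chi'}$ span $\End(W)$, since each character of $T/N$ extends to $F^{\times}/N$. If $I_{\chi}$ commutes with all of them, its component in $\End(W)$ is scalar, and $\chi$ is trivial on $T$.
\end{proof}

\subsection{Multisegments and types}\label{sec:ms}

We recall results of M\'inguez and S\'echerre. To a supercuspidal $k$-representation $\rho$ of some $\rG_m$ they attach an unramified character $\nu_{\rho}$. The \textbf{line} $\Omega_{\rho}=\{\rho\nu_{\rho}^i:i\in\mathbb{Z}\}$ is a finite set, and its cardinality $o(\rho)$ is prime to $\ell$. A \textbf{segment} is a sequence $\Delta=(\rho,\rho\nu_{\rho},\dots,\rho\nu_{\rho}^{i-1})$ with $\rho$ supercuspidal. It defines an irreducible subrepresentation $\rZ(\Delta)$ of the product of its terms.

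For a multisegment $\fm=\Delta_1+\dots+\Delta_t$, put $\rI(\fm)=\rZ(\Delta_1)\times\dots\times\rZ(\Delta_t)$, whose semisimplification does not depend on the order. Let $\fm^{(i)}$ be the multiset formed by the $i$-th terms, counted from the end, of the segments of $\fm$ of length at least $i$. A multiset $\fs$ of supercuspidal representations is regarded as a multisegment whose segments have length one.

\begin{thm}[{\cite[\S\S5--9]{MS1}}]\label{thm:MS}
Irreducible $k$-representations of $\rG_m$ have unique cuspidal and supercuspidal supports. Moreover:
\begin{enumerate}
\item $\rI(\fs)$ has a unique residually non-degenerate constituent $\St(\fs)$, and it has multiplicity one. The representation $\St(\fs_1+\fs_2)$ occurs in $\St(\fs_1)\times\St(\fs_2)$. For $D=F$, residually non-degenerate means generic.
\item The non-zero Jacquet modules of $\rZ(\Delta)$ for standard maximal parabolic subgroups are the $\rZ(\Delta')\otimes\rZ(\Delta'')$, where $\Delta$ is $\Delta'$ followed by $\Delta''$.
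\item There is a bijection $\fm\mapsto\rZ(\fm)$ from multisegments to irreducible representations, compatible with twists, with $\rZ(\fs)=\St(\fs)$. The representation $\rZ(\fm)$ has multiplicity one in $\rI(\fm)$. In a suitable Jacquet module of $\rZ(\fm)$, the tensor product of the $\St(\fm^{(i)})$ is the only residually non-degenerate constituent, and it has multiplicity one.
\item If $o(\rho)>1$, then $\St(\Omega_{\rho})$ is cuspidal. The supercuspidal support of a cuspidal non-supercuspidal representation is a multiple of a line.
\item Suppose that an irreducible $\pi$ has cuspidal support $\mathfrak{c}_1+\mathfrak{c}_2$, where no term of $\mathfrak{c}_1$ is an unramified twist of a term of $\mathfrak{c}_2$. Then $\pi\cong\pi_1\times\pi_2$, with $\pi_i$ irreducible of cuspidal support $\mathfrak{c}_i$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:St}
By (1), a representation $\St(\fs)$ occurs in a product of irreducible representations only if each factor has the form $\St(\fs_i)$. By (3), it therefore occurs in $\rI(\fm)$ only if $\fm=\fs$.
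\end{rem}

We also need the description of $\St(\fs)$ by types, from \cite[\S\S3, 5]{MS2} and \cite[\S\S5, 6, 8]{MS1}. A supercuspidal representation $\rho$ of $\rG_m$ contains a maximal simple type $(J,\kappa\otimes\bar{\rho})$. This type comes with a field $E\subset\mathrm{M}_m(D)$, whose centraliser is $\mathrm{M}_f(C)$ for a division algebra $C$ with ring of integers $\mathfrak{o}_C$, uniformiser $\varpi$ and residue field $k_C$. We have $J=\GL_f(\mathfrak{o}_C)J^1$, where $J^1$ is a normal pro-$p$ subgroup, and $\bar{\rho}$ is a supercuspidal representation of $J/J^1\cong\GL_f(k_C)$. Conjugation by $\varpi$ acts on this quotient by a field automorphism. Let $b\geq1$ be minimal such that $\varpi^b$ fixes the class of $\bar{\rho}$, and put $\bJ_{\rho}=\langle\varpi^b\rangle J$. We use the same type for all unramified twists of $\rho$.

\begin{itemize}
\item[(T1)] $\rho$ is the reduction of an integral irreducible cuspidal $\Ql$-representation which is compactly induced from $\bJ_{\rho}$.
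\item[(T2)] Let $a\geq1$ and embed $E$ diagonally in $\mathrm{M}_{ma}(D)$. There are an open subgroup $J_a=\GL_{fa}(\mathfrak{o}_C)J_a^1$ of $\rG_{ma}$, with $J_a^1$ normal and pro-$p$ and $J_a/J_a^1\cong\GL_{fa}(k_C)$, and a representation $\kappa_a$ of $J_a$ which is irreducible on $J_a^1$. The scalar matrix $\varpi$ normalises $J_a$, $J_a^1$ and the class of $\kappa_a$. The exact functor $\mathbf{K}=\Hom_{J_a^1}(\kappa_a,-)$ sends a product of $a$ unramified twists of $\rho$ to the Harish-Chandra product of $a$ copies of $\bigoplus_{i=0}^{b-1}\bar{\rho}^{\,\varpi^i}$.
\item[(T3)] The product $\bar{\rho}\times\dots\times\bar{\rho}$ of $a$ factors has a one-dimensional Whittaker space, hence a unique generic constituent $\st(\bar{\rho},a)$. If $\fs$ consists of $a$ unramified twists of $\rho$, then $\st(\bar{\rho},a)$ has multiplicity one in $\mathbf{K}(\rI(\fs))$, and $\St(\fs)$ is the constituent of $\rI(\fs)$ whose image under $\mathbf{K}$ contains it.
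\end{itemize}

\subsection{Parameters}\label{sec:par}

An \textbf{$R$-parameter} is a pair $\phi=(r,Y)$, where $r$ is a finite-dimensional semisimple $R$-representation of $W_F$, and $Y$ is a nilpotent operator with $r(w)Yr(w)^{-1}=|w|Y$. Let $\Sp(j)$ be the parameter with $r=|\cdot|^{(1-j)/2}\oplus\dots\oplus|\cdot|^{(j-1)/2}$, in which $Y$ maps each summand onto the next. Every parameter is uniquely a sum $\bigoplus\xi^{\oplus a_{\xi}}$ of indecomposable parameters $\xi=\sigma\otimes\Sp(j)$, with $\sigma$ irreducible. We call it \textbf{relevant} if $d$ divides the dimension of each $\xi$ which occurs.

Let $\phi$ be relevant, and let $X_{\phi}$ be the group of $R$-characters $\chi$ with $\phi\chi\cong\phi$. The group $C_{\phi}=\mathrm{Aut}(\phi)$ is connected, with reductive quotient $\prod\GL_{a_{\xi}}$. The character $\delta=\prod\det^{\dim\xi/d}$ is the unique algebraic character of $C_{\phi}$ whose $d$-th power is the determinant on the space of $\phi$. For $\chi\in X_{\phi}$, choose an invertible operator $g_{\chi}$ which commutes with $Y$ and conjugates $r$ to $r\chi$. It normalises $C_{\phi}$, and it preserves $\delta$ by uniqueness. Hence
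\begin{equation}\label{eq:omega}
\omega_{\phi}(\chi,\chi')=\delta\big(g_{\chi}g_{\chi'}g_{\chi}^{-1}g_{\chi'}^{-1}\big)
\end{equation}
is a well-defined alternating form on $X_{\phi}$.

For an indecomposable relevant $\Ql$-parameter $\tilde{\xi}=\tilde{\sigma}\otimes\Sp(j)$, let $\rZ(\tilde{\xi})$ be the Aubert dual of the discrete series representation attached to it by the Langlands and Jacquet--Langlands correspondences. This is a bijection, compatible with twists, onto the representations $\rZ(\tilde{\Delta})$ attached to $\ell$-adic segments. The next statement is due to Vign\'eras for $D=F$, to Dat for $m=1$, and to M\'inguez and S\'echerre in general.

\begin{thm}[\cite{V3}, \cite{Da}, {\cite[\S1]{MS3}}]\label{thm:JL}
Let $\rZ(\tilde{\sigma}\otimes\Sp(j))=\rZ(\tilde{\Delta})$, and let $\tilde{\rho}$ be the first term of $\tilde{\Delta}$. Then $\tilde{\sigma}$ is integral with irreducible reduction $\sigma$ if and only if $\tilde{\rho}$ is integral with irreducible supercuspidal reduction $\rho$. In this case $\rl\rZ(\tilde{\Delta})=\rZ(\Delta)$, where $\Delta$ has first term $\rho$ and the same length as $\tilde{\Delta}$. The rule $\sigma\otimes\Sp(j)\mapsto\Delta$ is a well-defined bijection from indecomposable relevant $k$-parameters to segments.
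\end{thm}

By additivity, relevant $k$-parameters $\phi$ correspond to multisegments $\fm$, and we put $\rZ(\phi)=\rZ(\fm)$. This bijection commutes with twists, so $X(\rZ(\phi))=X_{\phi}$.

\begin{thm}[{\cite[Chapter 12]{HS}, \cite[\S3]{ABPS}}]\label{thm:HS}
Let $\tilde{\phi}=\bigoplus_i\tilde{\sigma}_i\otimes\Sp(j_i)$ be a relevant $\Ql$-parameter, with each $\tilde{\sigma}_i$ irreducible of finite image. The product $\rZ(\tilde{\phi})$ of the $\rZ(\tilde{\sigma}_i\otimes\Sp(j_i))$ is irreducible, and $X(\rZ(\tilde{\phi}))=X_{\tilde{\phi}}$. The characters trivial on $T(\rZ(\tilde{\phi}))$ form the radical of $\omega_{\tilde{\phi}}$.
\end{thm}

We explain the translation from the references. They treat the irreducible tempered representation $\Pi$ with parameter $\tilde{\phi}$, which is the product of the corresponding discrete series. They identify the cocycle of the $I_{\chi}$ with the cocycle of the $g_{\chi}$, normalised to lie in $\SL_n$, pushed out along a character of $\pi_0(C_{\tilde{\phi}}\cap\SL_n)$. This last group is generated by the centre of $\SL_n$, on which the character is $z\mapsto z^{mh}$, where $\pm h/d$ is the invariant of $D$. So the character is $\delta^h$, and $\omega_{\Pi}=\omega_{\tilde{\phi}}^h$. The two forms have the same radical, since $\omega_{\tilde{\phi}}^d=1$ and $h$ is prime to $d$. Finally $\rZ(\tilde{\phi})$ is the Aubert dual of $\Pi$. The involution of \cite{Au} preserves irreducibility, and commutes with twists, with restriction to $\rG'$ and with conjugation by $\rG$. It therefore preserves $X$ and $T$.

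\section{The group $N(\pi)$}\label{sec:N}

In this section, unless stated otherwise, $\chi$ is a $\Ql$-character of $F^{\times}$ \textbf{of $\ell$-power order}, and $B$ is its image. It is trivial on pro-$p$ subgroups and on unipotent radicals.

\subsection{Graded representations}

\begin{defn}
Let $\Gamma$ be a group with a homomorphism $\chi:\Gamma\rightarrow B$. A representation $V$ of $\Gamma$ is \textbf{$\chi$-graded} if there is a decomposition $V=\bigoplus_{x\in B}V_x$ with $gV_x=V_{\chi(g)x}$ for all $g\in\Gamma$. Equivalently, $V$ is induced from the kernel of $\chi$ in $\Gamma$.
\end{defn}

By Proposition \ref{prop:cliff}(2), an irreducible $k$-representation $\pi$ of $\rG$ is $\chi$-graded if and only if $\chi$ is trivial on $N(\pi)$.

\begin{lem}\label{lem:one}
Let $H$ be an open normal subgroup of a locally profinite group $\Gamma$, with $\Gamma/H$ finite abelian. Let $\pi$ be an irreducible $k$-representation of $\Gamma$ which is fixed by all twists by $k$-characters of $\Gamma/H$. If $\pi$ has multiplicity one in a representation of finite length induced from $H$, then $\pi$ is induced from $H$.

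In particular, a constituent of multiplicity one of a $\chi$-graded $k$-representation of finite length is $\chi$-graded.
\end{lem}

\begin{proof}
Let $\tau$ be an irreducible representation of $H$ such that $\pi$ occurs in $\Ind_H^{\Gamma}\tau$. Then $\pi\vert_H$ is a sum of conjugates of $\tau$, and so contains $\tau$. Hence $\Ind_H^{\Gamma}\tau$ embeds in $\pi\otimes k[\Gamma/H]$, all of whose constituents are isomorphic to $\pi$. The length $u$ of $\Ind_H^{\Gamma}\tau$ is the same for all such $\tau$, as they are conjugate. So $u$ divides the multiplicity of $\pi$ in every induced representation of finite length, and $u=1$. For the last assertion, an $\ell$-group has no non-trivial $k$-character.
\end{proof}

\begin{lem}\label{lem:jac}
Let $\pi$ be an irreducible $\chi$-graded $k$-representation of $\rG$. If an irreducible representation $\pi_1\otimes\dots\otimes\pi_t$ has multiplicity one in a Jacquet module of $\pi$, then each $\pi_i$ is $\chi$-graded.
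\end{lem}

\begin{proof}
The unipotent radical preserves each graded piece, so the Jacquet module is graded. By Lemma \ref{lem:one}, so is $V=\pi_1\otimes\dots\otimes\pi_t$.

Restrict $V$ to the $i$-th factor $\Gamma$ of the Levi subgroup, and let $H$ be the kernel of $\chi$ in $\Gamma$. This restriction is induced from $H$, and it is a direct sum of copies of $\pi_i$. It therefore contains $\Ind_H^{\Gamma}\tau$ for a component $\tau$ of $\pi_i\vert_H$, and $\Ind_H^{\Gamma}\tau$ is semisimple. Now $\pi_i\otimes k[B]=\Ind_H^{\Gamma}(\pi_i\vert_H)$ is a direct sum of copies of $\Ind_H^{\Gamma}\tau$, so it is isomorphic to $\pi_i^{\oplus|B|}$. Frobenius reciprocity gives $\dim\End_H(\pi_i)=|B|$. By Proposition \ref{prop:cliff}(1), $\chi$ is trivial on $N(\pi_i)$.
\end{proof}

\subsection{Projective covers and types}

The following lemma is contained in the results of \cite{KT}. We prove it directly by lifting projective covers, in the manner of the final example of \cite{C2}.

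\begin{lem}\label{lem:fin}
Let $\bar{\rho}$ be a supercuspidal $k$-representation of $\GL_f(k_C)$, and $\varepsilon$ a $\Ql$-character of $k_C^{\times}$ of $\ell$-power order. If $\st(\bar{\rho},a)$ is $(\varepsilon\circ\det)$-graded, then $\varepsilon^a=1$.
\end{lem}

\begin{proof}
We may assume $\varepsilon\neq1$. Put $\Gamma=\GL_{fa}(k_C)$ and $H=\ker(\varepsilon\circ\det)$, and write $\st(\bar{\rho},a)=\Ind_H^{\Gamma}\tau$. Choose $g\in\Gamma$ whose image in the cyclic $\ell$-group $\Gamma/H$ has order $\ell$. Since the induced representation is irreducible, $\tau^g\not\cong\tau$. So the projective cover $\mathcal{P}_{\tau}$ is not isomorphic to its conjugate by $g$.

A projective $kH$-module is determined by the character of its lift to characteristic zero \cite[\S16.1]{Se}. Hence the character of $\mathcal{P}_{\tau}$ has an irreducible constituent $\theta$ with $\theta^g\neq\theta$. Every non-trivial subgroup of $\Gamma/H$ contains the image of $g$, so the stabiliser of $\theta$ is $H$. Thus $\Theta=\Ind_H^{\Gamma}\theta$ is irreducible and fixed by the twist by $\varepsilon\circ\det$. By Brauer reciprocity $\tau$ occurs in $\rl\theta$, so $\st(\bar{\rho},a)$ occurs in $\rl\Theta$.

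The representation $\bar{\rho}$ is the reduction of a cuspidal character attached to an element $s\in\overline{k}_C^{\times}$ of order prime to $\ell$ and of degree $f$ over $k_C$ (\cite{Ja}, \cite[III.2]{V1}). Let $t$ be the semisimple label of $\Theta$. By \cite{BM}, the conjugacy class of the $\ell'$-part of the label is constant on blocks. So exactly $a$ eigenvalues of $t$, counted with multiplicity, have $\ell'$-part $s$. The twist by $\varepsilon\circ\det$ multiplies labels by a scalar $\zeta\in k_C^{\times}$ of the same order as $\varepsilon$. Thus $\zeta t$ is conjugate to $t$, and these $a$ eigenvalues form a union of free orbits of $\langle\zeta\rangle$. Hence $\zeta^a=1$.
\end{proof}

\begin{prop}\label{prop:type}
Let $\fs$ consist of $a$ unramified twists of a supercuspidal representation $\rho$. If $\St(\fs)$ is $\chi$-graded, then $\chi^a$ is trivial on $\bJ_{\rho}$.
\end{prop}

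\begin{proof}
We use (T2) and (T3). Let $z\in\rG_{ma}$ be the scalar matrix $\varpi^b$, and put $\bJ_a=\langle z\rangle J_a$ and $\lambda=\kappa_a\otimes\st(\bar{\rho},a)$. The class of the irreducible representation $\lambda$ is fixed by $z$.

Let $V$ be the $\kappa_a\vert_{J_a^1}$-isotypic subspace of $\St(\fs)$. It is a finite-dimensional representation of $\bJ_a$, and it is $\chi$-graded because $J_a^1$ is pro-$p$. Its restriction to $J_a$ is $\kappa_a\otimes\mathbf{K}(\St(\fs))$, in which $\lambda$ has multiplicity one. Hence exactly one composition factor $\Lambda$ of $V$ involves $\lambda$, and $\Lambda$ has multiplicity one in $V$. By Clifford's theorem $\Lambda\vert_{J_a}$ is $\lambda$-isotypic, so $\Lambda\vert_{J_a}=\lambda$. By Lemma \ref{lem:one}, $\Lambda$ is $\chi$-graded.

We first consider the compact part. The character $\chi$ of $J_a$ factors through $\GL_{fa}(k_C)$ and kills the unipotent elements. So it equals $\varepsilon\circ\det$, where
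$$\varepsilon(\bar{x})=\chi\big(\mathrm{diag}(x,1,\dots,1)\big),\qquad x\in\mathfrak{o}_C^{\times}.$$
The character $\varepsilon$ does not depend on $a$, so $\chi$ is also given by $\varepsilon\circ\det$ on $J$. Applying $\Hom_{J_a^1}(\kappa_a,-)$ to the graded pieces of $\Lambda$ gives a grading of $\st(\bar{\rho},a)$. By Lemma \ref{lem:fin}, $\varepsilon^a=1$, and $\chi^a$ is trivial on $J$.

Now let $U$ be the inverse image in $J_a$ of the upper unitriangular group, which is a pro-$p$ group. Let $\psi(u)=\psi_0(\mathrm{tr}_{k_C/\mathbb{F}_p}\sum u_{i,i+1})$, for a non-trivial character $\psi_0$ of $\mathbb{F}_p$. The element $z$ normalises $U$ and $\psi$. The irreducible representation $\kappa_a\otimes\psi$ of $U$ occurs exactly once in $\Lambda$, by (T3). Its space is thus stable under $z$. It lies in a single graded piece, because these pieces are $U$-stable. Hence $\chi(z)=1$. As $z$ is block diagonal with $a$ blocks equal to $\varpi^b\in\rG_m$, this says that $\chi^a(\varpi^b)=1$.
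\end{proof}

We next separate the different terms of $\fs$.

\begin{lem}\label{lem:split}
Let $\fs=\fs_1+\fs_2$, and assume one of the following:
\begin{enumerate}
\item for each term $\rho$ of $\fs_1$, neither $\rho$ nor $\rho\nu_{\rho}$ occurs in $\fs_2$;
\item $\fs$ is supported on a line $\Omega$ with more than one element, $\fs_1$ is a multiple of $\Omega$, and $\fs_2$ does not contain $\Omega$.
\end{enumerate}
Then $\St(\fs_1)\otimes\St(\fs_2)$ has multiplicity one in the corresponding Jacquet module of $\St(\fs)$.
\end{lem}

\begin{proof}
Write $\mu(V)$ for the multiplicity of $\St(\fs_1)\otimes\St(\fs_2)$ in the Jacquet module of $V$.

Assume (1), and let $\fm$ be a multisegment with support $\fs$. By the geometric lemma and Theorem \ref{thm:MS}(2), the semisimplified Jacquet module of $\rI(\fm)$ is a sum of terms $\rI(\fm')\otimes\rI(\fm'')$, obtained by cutting each segment into an initial and a final part. A term contributes to $\mu$ only if $\fm'$ and $\fm''$ have supports $\fs_1$ and $\fs_2$. By (1), each segment then goes entirely to one side, and this side is determined. Remark \ref{rem:St} now gives $\mu(\rI(\fs))=1$, and $\mu(\rI(\fm))=0$ for $\fm\neq\fs$. So $\mu(\rZ(\fm))=0$ for $\fm\neq\fs$. Every constituent of $\rI(\fs)$ is some $\rZ(\fm)$ with support $\fs$, hence $\mu(\St(\fs))=1$.

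Assume (2). Separate the cuspidal support of $\St(\fs)$ into its non-supercuspidal and its supercuspidal terms. By Theorem \ref{thm:MS}(5) and Remark \ref{rem:St}, we get $\St(\fs)\cong\St(\mathfrak{t}_1)\times\St(\mathfrak{t}_2)$. Here $\St(\mathfrak{t}_1)$ embeds in a product of cuspidal representations whose supercuspidal supports are multiples of $\Omega$, and $\St(\mathfrak{t}_2)$ embeds in a product of elements of $\Omega$.

If $\mathfrak{t}_2$ contained $\Omega$, then $\St(\mathfrak{t}_2)$ would occur in $\St(\Omega)\times\St(\mathfrak{t}_2-\Omega)$. Since $\St(\Omega)$ is cuspidal, the Jacquet module of $\St(\mathfrak{t}_2)$ for the Levi subgroup of its cuspidal support would vanish, which is absurd. Hence $\mathfrak{t}_i=\fs_i$.

Finally we apply the geometric lemma to $\St(\fs_1)\times\St(\fs_2)$. The contribution of $\St(\fs_1)$ to the second factor of any term has support a multiple of $\Omega$. In a term which contributes to $\mu$, this multiple is contained in $\fs_2$, so it is zero. Only the term $\St(\fs_1)\otimes\St(\fs_2)$ remains.
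\end{proof}

\begin{prop}\label{prop:upper}
Suppose that $\rZ(\fm)$ is $\chi$-graded. If a segment $\Delta$ with first term $\rho$ has multiplicity $a$ in $\fm$, then $\chi^a$ is trivial on $\bJ_{\rho}$.
\end{prop}

\begin{proof}
The integers $a$ such that $\chi^a$ is trivial on $\bJ_{\rho}$ form an ideal $\mathfrak{a}_{\rho}$ of $\mathbb{Z}$. It is generated by a power of $\ell$, and depends only on the line of $\rho$.

We first treat $\fm=\fs$, by induction on the number of terms. If $\fs=a\rho$ or $\fs=a\Omega_{\rho}$, Proposition \ref{prop:type} gives $a\in\mathfrak{a}_{\rho}$, since $o(\rho)$ is prime to $\ell$. In all other cases we can write $\fs=\fs_1+\fs_2$ as in Lemma \ref{lem:split}, with both parts non-zero:
\begin{itemize}
\item if $\fs$ meets several lines, let $\fs_1$ be its part on one of them;
\item if $\fs$ lies on one line $\Omega$ and does not contain $\Omega$, choose a term $\rho$ such that $\rho\nu_{\rho}$ does not occur in $\fs$, and let $\fs_1$ consist of all the copies of $\rho$;
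\item if $\fs$ lies on one line $\Omega$ and contains $\Omega$, let $\fs_1$ be the largest multiple of $\Omega$ contained in $\fs$.
\end{itemize}
By Lemma \ref{lem:jac}, $\St(\fs_1)$ and $\St(\fs_2)$ are $\chi$-graded. By induction, the multiplicities of any $\rho$ in $\fs_1$ and $\fs_2$ belong to $\mathfrak{a}_{\rho}$, and so does their sum.

For general $\fm$, each $\St(\fm^{(i)})$ is $\chi$-graded, by Theorem \ref{thm:MS}(3) and Lemma \ref{lem:jac}. Let $i$ be the length of $\Delta$. The multiplicity of $\rho$ in $\fm^{(i)}$ counts the segments of length at least $i$ with the same last term as $\Delta$. The multiplicity of $\rho\nu_{\rho}^{-1}$ in $\fm^{(i+1)}$ counts those of length at least $i+1$. Both numbers belong to $\mathfrak{a}_{\rho}$, and their difference is $a$.
\end{proof}

\subsection{Representations of the Weil group}

Let $I^{\ell}$ be the largest closed subgroup of the inertia group whose pro-order is prime to $\ell$, so that $W_F/I^{\ell}\cong\mathbb{Z}_{\ell}\rtimes\mathbb{Z}$. An irreducible $k$-representation $\sigma$ of $W_F$ has finite solvable image. Choose an isotypic component $\sigma_1$ of $\sigma\vert_{I^{\ell}}$, and let $W_{\sigma}$ be its stabiliser. Then $\sigma=\Ind_{W_{\sigma}}^{W_F}\sigma_1$.

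\begin{lem}\label{lem:lift}
\begin{enumerate}
\item The restriction of $\sigma_1$ to $I^{\ell}$ is irreducible.
\item There is a lift $\sigma^{\natural}$ of $\sigma$ with finite image, induced from $W_{\sigma}$, such that $(\sigma\eta)^{\natural}\cong\sigma^{\natural}\eta^{\natural}$ for all $k$-characters $\eta$.
\item If some lift of $\sigma$ is fixed by the twist by $\chi$, then $\chi$ is trivial on $W_{\sigma}$. If $\chi$ is trivial on $W_{\sigma}$, then $\sigma^{\natural}\chi\cong\sigma^{\natural}$.
\end{enumerate}
\end{lem}

\begin{proof}
The multiplicity space of $\sigma_1\vert_{I^{\ell}}$ is an irreducible projective representation of $W_{\sigma}/I^{\ell}$, which is an extension of $\mathbb{Z}$ by a procyclic pro-$\ell$ group. A generator of the latter acts by an element of $\ell$-power order of the projective linear group, which has a unique unipotent lift. The fixed space of this lift is non-zero and stable under the whole group, so it is the whole space. The representation then factors through $\mathbb{Z}$, and has dimension one. This proves (1), and shows that $\dim\sigma_1$ is prime to $\ell$.

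By the Fong--Swan theorem \cite[\S16.3]{Se}, $\sigma_1$ has a lift with finite image. Two such lifts have isomorphic irreducible restrictions to $I^{\ell}$, so they differ by a character of $W_{\sigma}/I^{\ell}$. By (1) this character has trivial reduction, that is, $\ell$-power order. As $\dim\sigma_1$ is prime to $\ell$, exactly one of these lifts has determinant of order prime to $\ell$. Let $\sigma^{\natural}$ be the representation it induces. Uniqueness shows that it does not depend on the choice of $\sigma_1$ and is compatible with twists. This proves (2) and the second half of (3).

A lift fixed by $\chi$ is induced from $\ker\chi$. Reducing an induced lattice, we see that $\sigma$ is $\chi$-graded. The graded pieces are $I^{\ell}$-stable, so by (1) the isotypic component $\sigma_1$ lies in one of them. Hence $\chi$ is trivial on $W_{\sigma}$.
\end{proof}

For a non-zero semisimple $k$-representation $r$ of $W_F$, let $N(r)$ be the group generated by the $\art(w)^i$ such that $X^i$ has a non-zero coefficient in $\det(1-Xr(w))$. The group $N_{\phi}$ of (\ref{eq:N}) is the product of the $N(r_j)$ with $r_j\neq0$.

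\begin{prop}\label{prop:poly}
Let $r=\bigoplus\sigma^{\oplus a_{\sigma}}$, with the $\sigma$ irreducible and distinct. The group $N(r)$ is open of finite index in $F^{\times}$, and:
\begin{enumerate}
\item a $k$-character $\eta$ is trivial on $N(r)$ if and only if $r\eta\cong r$;
\item $\chi$ is trivial on $N(r)$ if and only if $\chi^{a_{\sigma}}$ is trivial on $W_{\sigma}$ for every $\sigma$.
\end{enumerate}
In particular $X_{\phi}=\Hom(F^{\times}/N_{\phi},k^{\times})$.
\end{prop}

\begin{proof}
Let $h$ be the $\ell$-part of $\dim r$. Since $\binom{\dim r}{h}\neq0$ in $k$, the group $N(r)$ contains the $h$-th powers of $\art(\ker r)$. These form an open subgroup of finite index, as $p\nmid h$. Assertion (1) is the Brauer--Nesbitt theorem.

Suppose that $\chi^{a_{\sigma}}$ is trivial on $W_{\sigma}$ for every $\sigma$. Let $w\in W_F$, and let $e$ be the order of $\chi(w)$. The representation $\sigma$ is $\chi^{a_{\sigma}}$-graded, and $w$ permutes its pieces in cycles of length $e'=e/\gcd(e,a_{\sigma})$. So $\det(1-X\sigma(w))\in k[X^{e'}]$. Since $k$ has characteristic $\ell$ and $\gcd(e,a_{\sigma})$ is a power of $\ell$, the $a_{\sigma}$-th power of this polynomial belongs to $k[X^e]$. Hence $\det(1-Xr(w))\in k[X^e]$ for each $w$, which means that $\chi$ is trivial on $N(r)$.

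Conversely, suppose that $\chi$ is trivial on $N(r)$. Fix $\sigma$ and $w\in W_{\sigma}$, let $e$ be the order of $\chi(w)$, and let $H$ be the kernel of $\chi$ in $W_F$. By Lemma \ref{lem:lift}(1), the space $\sigma_1$ lies in an irreducible component $\sigma_2$ of $\sigma\vert_H$ of multiplicity one, and $w$ preserves $\sigma_2$. An irreducible representation of $W_F$ whose restriction contains $\sigma_2$ embeds in $\sigma\otimes k[B]$, hence is isomorphic to $\sigma$.

Let $P$ be an idempotent of rank one of the space of $\sigma_2$. By the density theorem, some $y\in k[H]$ acts on $\sigma_2$ by $P\sigma(w)^{-1}$, and kills the components of $r\vert_H$ which are not isomorphic to $\sigma_2$. Then $r(yw)$ is an idempotent of rank $a_{\sigma}$. Write $yw=\sum_it_ig_i$ with $t_i\in k$ and $g_i\in Hw$. Amitsur's formula (\cite{Am}, \cite{RS}) gives, in $k[[X]]$,
$$(1-X)^{a_{\sigma}}=\det\Big(1-X\sum_it_ir(g_i)\Big)=\prod_v\det\big(1-X^{|v|}t_v\,r(g_v)\big).$$
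Here $v$ runs through the Lyndon words in the indices $i$, $|v|$ is the length of $v$, and $t_v,g_v$ are the corresponding products. We have $\chi(g_v)=\chi(w)^{|v|}$. By hypothesis, the monomial $X^{j|v|}$ occurs in the factor indexed by $v$ only if $\chi(g_v)^j=1$. So every factor belongs to $k[X^e]$, and $e$ divides $a_{\sigma}$.
\end{proof}

\subsection{Computation of $N(\pi)$}

\begin{thm}\label{thm:N}
For every relevant $k$-parameter $\phi$ of dimension $n$, we have $N(\rZ(\phi))=N_{\phi}$.
\end{thm}

\begin{proof}
Let $\fm$ be the multisegment of $\phi$, and $\pi=\rZ(\fm)$. Both groups are open of finite index. They are killed by the same characters of order prime to $\ell$, because $X(\pi)=X_{\phi}$. It remains to show that $\pi$ is $\chi$-graded if and only if $\chi$ is trivial on $N_{\phi}$.

Suppose that $\pi$ is $\chi$-graded. Let $\sigma\otimes\Sp(j)$ have multiplicity $a$ in $\phi$, and let $\Delta$ be the corresponding segment, with first term $\rho$. By Proposition \ref{prop:upper}, $\chi^a$ is trivial on $\bJ_{\rho}$. So the lift $\tilde{\rho}$ given by (T1) is fixed by the twist by $\chi^a$. The same holds for $\rZ(\tilde{\Delta})$, where $\tilde{\Delta}$ has first term $\tilde{\rho}$ and the length of $\Delta$. By Theorem \ref{thm:JL}, the parameter of $\rZ(\tilde{\Delta})$ is $\tilde{\sigma}\otimes\Sp(j)$ for a lift $\tilde{\sigma}$ of $\sigma$, and $\tilde{\sigma}\chi^a\cong\tilde{\sigma}$. By Lemma \ref{lem:lift}(3), $\chi^a$ is trivial on $W_{\sigma}$. Proposition \ref{prop:poly}(2), applied to each $r_j$, shows that $\chi$ is trivial on $N_{\phi}$.

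Suppose that $\chi$ is trivial on $N_{\phi}$. For each $\xi=\sigma\otimes\Sp(j)$ occurring in $\phi$, Proposition \ref{prop:poly}(2) and Lemma \ref{lem:lift}(3) give $\sigma^{\natural}\chi^{a_{\xi}}\cong\sigma^{\natural}$. Hence
$$\tilde{\phi}=\bigoplus_{\xi}\ \bigoplus_{i=0}^{a_{\xi}-1}\sigma^{\natural}\chi^i\otimes\Sp(j)$$
is fixed by the twist by $\chi$. So is the irreducible representation $\rZ(\tilde{\phi})$ of Theorem \ref{thm:HS}. By Proposition \ref{prop:cliff}(3) with $\chi'=\chi$, it is induced from $\rG[\ker\chi]$. Each $\sigma^{\natural}\chi^i$ lifts $\sigma$, so $\rZ(\tilde{\phi})$ is integral and its reduction is the semisimplification of $\rI(\fm)$, by Theorem \ref{thm:JL}. The reduction of an induced lattice is therefore a $\chi$-graded representation in which $\pi$ has multiplicity one. We conclude by Lemma \ref{lem:one}.
\end{proof}

\section{$L$-packets of $\rG'$}\label{sec:packets}

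\subsection{Stabilisers and multiplicities}

Let $\phi$ be a relevant $k$-parameter of dimension $n$. Replacing each summand $\sigma\otimes\Sp(j)$ by $\sigma^{\natural}\otimes\Sp(j)$, we obtain a $\Ql$-parameter $\phi^{\natural}$. Put $\pi=\rZ(\phi)$ and $\tilde{\pi}=\rZ(\phi^{\natural})$. As in the last proof, $\pi$ has multiplicity one in $\rl\tilde{\pi}$. By Lemma \ref{lem:lift}(2), the map $\eta\mapsto\eta^{\natural}$ identifies $X_{\phi}$ with the prime-to-$\ell$ part of $X_{\phi^{\natural}}$.

\begin{prop}\label{prop:forms}
Let $\eta_1,\eta_2\in X_{\phi}$. Then:
\begin{enumerate}
\item $\omega_{\phi}(\eta_1,\eta_2)=1$ if and only if $\omega_{\phi^{\natural}}(\eta_1^{\natural},\eta_2^{\natural})=1$;
\item $\omega_{\pi}(\eta_1,\eta_2)=1$ if and only if $\omega_{\tilde{\pi}}(\eta_1^{\natural},\eta_2^{\natural})=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a stable lattice in each $\sigma^{\natural}$. Since $\sigma$ is irreducible, an isomorphism $\sigma^{\natural}\eta^{\natural}\cong(\sigma\eta)^{\natural}$ can be scaled so as to identify the lattices. Build the operators $g_{\eta^{\natural}}$ from such isomorphisms, tensored with the identity of $\Sp(j)$. Their reductions are operators $g_{\eta}$ for $\phi$. Their commutators lie in $\prod\GL_{a_{\xi}}(\Zl)$, on which $\delta$ commutes with reduction. So $\omega_{\phi^{\natural}}(\eta_1^{\natural},\eta_2^{\natural})$ reduces to $\omega_{\phi}(\eta_1,\eta_2)$. It is a root of unity of order prime to $\ell$, and (1) follows.

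For (2), put $A=\ker\eta_1\cap\ker\eta_2$ and use Proposition \ref{prop:cliff}(3). If $\tilde{\pi}$ is induced from $\rG[A]$, we reduce an induced lattice, and Lemma \ref{lem:one} shows that $\pi$ is induced from $\rG[A]$. Conversely, let $\pi=\Ind_{\rG[A]}^{\rG}\tau$. Then $\tau$ occurs once in the restriction of $\pi$, and does not occur in the restriction of any other irreducible representation of $\rG$. So $\tau$ has multiplicity one in the reduction of $\tilde{\pi}\vert_{\rG[A]}$. The components of $\tilde{\pi}\vert_{\rG[A]}$ have a common multiplicity, which must therefore be one.
\end{proof}

\begin{thm}[Classification for $\SL_m(D)$]\label{thm:main}
Let $\phi$ be a relevant $k$-parameter of dimension $n$, and $\tau$ an irreducible component of $\rZ(\phi)\vert_{\rG'}$. The stabiliser of the class of $\tau$ in $F^{\times}$ is $T_{\phi}$, and
$$\rZ(\phi)\vert_{\rG'}\cong\bigoplus_{x\in F^{\times}/T_{\phi}}(\tau^x)^{\oplus c},\qquad c^2=[X_{\phi}:X_{\phi}^0].$$
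When $\phi$ runs through the relevant parameters up to twist, the $\tau^x$ give each irreducible $k$-representation of $\rG'$ exactly once.
\end{thm}

\begin{proof}
By Theorem \ref{thm:HS} and Proposition \ref{prop:cliff}(4), the forms $\omega_{\tilde{\pi}}$ and $\omega_{\phi^{\natural}}$ have the same radical. The $\ell$-part and the prime-to-$\ell$ part of $X_{\phi^{\natural}}$ are orthogonal for both forms. So their restrictions to the prime-to-$\ell$ part also have the same radical. By Proposition \ref{prop:forms}, the radical of $\omega_{\pi}$ is $X_{\phi}^0$.

By Theorem \ref{thm:N}, $N(\pi)=N_{\phi}$. By Proposition \ref{prop:cliff}, $T(\pi)/N_{\phi}$ is a subgroup of order $c(\pi)^2$ of the prime-to-$\ell$ part of $F^{\times}/N_{\phi}$. The dual of this part is $X_{\phi}$, and the annihilator of $T(\pi)/N_{\phi}$ is $X_{\phi}^0$. This gives $T(\pi)=T_{\phi}$ and the value of $c(\pi)$. The last assertion follows from the partition into $L$-packets.
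\end{proof}

\begin{cor}\label{cor:split}
Let $D=F$. Then $\rZ(\phi)\vert_{\SL_n(F)}$ is multiplicity-free and $T(\rZ(\phi))=N_{\phi}$. A non-trivial $k$-character $\psi$ of $F$ singles out a component $\tau_{\phi}$, and $(\phi,x)\mapsto\tau_{\phi}^x$ is a bijection from the pairs with $\phi$ taken up to twist and $x\in F^{\times}/N_{\phi}$ to the irreducible $k$-representations of $\SL_n(F)$.
\end{cor}

\begin{proof}
Here $\delta$ is the determinant, so $\omega_{\phi}=1$ and $T_{\phi}=N_{\phi}$. Take the Jacquet module of Theorem \ref{thm:MS}(3), and then its Whittaker coinvariants for the standard generic character defined by $\psi$. The result has dimension one. This exact functor only involves the upper unitriangular group, which is contained in $\SL_n(F)$. So it is non-zero on exactly one component $\tau_{\phi}$, and this component does not change when $\phi$ is twisted.
\end{proof}

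\begin{rem}
Let $\mathrm{M}=\prod\GL_{n_i}(F)$ be a Levi subgroup of $\GL_n(F)$, and $\mathrm{M}'=\mathrm{M}\cap\SL_n(F)$. The restriction of $\bigotimes\rZ(\phi_i)$ to $\prod\SL_{n_i}(F)$ is multiplicity-free, so its components for $\mathrm{M}'$ are the sums over the $\mathrm{M}'$-orbits. They are therefore pairwise non-isomorphic, and form a torsor under $F^{\times}/\prod_iN_{\phi_i}$.
\end{rem}

\subsection{Lifting to characteristic zero}

\begin{cor}\label{cor:lift}
Let $\pi=\rZ(\Delta)$ for a segment $\Delta$, for instance a supercuspidal $k$-representation of $\rG$. Every component of $\pi\vert_{\rG'}$ is the reduction of an integral irreducible $\Ql$-representation of $\rG'$.
\end{cor}

\begin{proof}
Let $\phi=\sigma\otimes\Sp(j)$ be the parameter of $\pi$, and $\tilde{\pi}=\rZ(\phi^{\natural})$, so that $\rl\tilde{\pi}=\pi$. By Proposition \ref{prop:poly} and Lemma \ref{lem:lift}, every $\Ql$-character of $F^{\times}/N_{\phi}$ fixes $\sigma^{\natural}$. Hence $N(\tilde{\pi})\subset N_{\phi}=N(\pi)$. Reducing $\tilde{\pi}\vert_{\rG'}$ shows that $c(\tilde{\pi})$ divides $c(\pi)$. So the length $[F^{\times}:N(\tilde{\pi})]/c(\tilde{\pi})$ of $\tilde{\pi}\vert_{\rG'}$ is at least the length $[F^{\times}:N(\pi)]/c(\pi)$ of its reduction. Each of its components therefore has irreducible reduction.
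\end{proof}

\begin{ex}\label{ex}
Let $D=F$.
\begin{itemize}
\item Let $\phi$ be the trivial parameter of dimension $n$, and $h$ the $\ell$-part of $n$. The centraliser of $\phi$ in $\PGL_n(k)$ is connected, but its $L$-packet has $h\cdot\gcd(h,q-1)$ elements.
\item If $p$ and $\ell$ are odd and $\ell$ divides $q^2+1$, then $\SL_4(F)$ has an irreducible cuspidal $k$-representation which does not lift to $\Ql$.
\end{itemize}
\end{ex}

\begin{proof}
For the trivial parameter, $(1-X)^n=(1-X^h)^{n/h}$. So $N_{\phi}$ is the group of $h$-th powers, which has index $h\cdot\gcd(h,q-1)$. For $n=\ell=2$ we recover the packet of size $4$ of \cite{HV}.

For the second assertion, let $E/F$ be the unramified quadratic extension. Choose a tame $k$-character $\theta$ of $E^{\times}$ such that $\theta^{q-1}$ has order $2$ on the units, and put $\sigma=\Ind_{W_E}^{W_F}\theta$. This representation is irreducible and is fixed by the three quadratic characters of $F^{\times}$. The $k$-character $\nu=|\cdot|$ has order $4$, so $\sigma\nu^2\cong\sigma$, while $\sigma\nu\not\cong\sigma$ by comparing determinants. For $\phi=\sigma\oplus\sigma\nu$, the representation $\pi=\rZ(\phi)$ of $\GL_4(F)$ is cuspidal, by Theorem \ref{thm:MS}(4). The group $X_{\phi}$ contains $\nu$ and a ramified quadratic character, so $\pi\vert_{\rG'}$ has at least $8$ components.

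Suppose that one of them lifts to $\tilde{\tau}$. Choose an irreducible $\tilde{\pi}$ whose restriction contains $\tilde{\tau}$, with central character of finite order. It is integral, since $F^{\times}\rG'$ has finite index in $\rG$. The restriction of $\rl\tilde{\pi}$ to $\rG'$ consists of components of $\pi$, so the constituents of $\rl\tilde{\pi}$ are twists of $\pi$. Jacquet modules commute with $\rl$ \cite[\S1.2]{MS1}, so $\tilde{\pi}$ is cuspidal, and $\rl\tilde{\pi}$ is irreducible by \cite[III.1.1]{V1}. After a twist, $\rl\tilde{\pi}=\pi$. The restrictions of $\tilde{\pi}$ and $\pi$ to $\rG'$ then have the same length, so $|X(\tilde{\pi})|\geq8$.

By \cite{V3}, the irreducible parameter $\tilde{\sigma}$ of $\tilde{\pi}$ has reduction $\sigma\oplus\sigma\nu$. It is therefore tame, and its restriction to inertia is a sum of four distinct characters $\tilde{\theta}^{q^i}$. The $\ell'$-part of $\tilde{\theta}$ has only two conjugates, so its $\ell$-part $u$ is non-trivial. As $q$ has order $4$ modulo $\ell$, we have $u^{q^i}=u$ only if $4$ divides $i$.

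A character $\eta\in X(\tilde{\pi})$ has order dividing $4$, and satisfies $\tilde{\theta}\eta=\tilde{\theta}^{q^i}$ on inertia for some $i$. Comparing $\ell$-parts shows that $4$ divides $i$, so $\eta$ is unramified. Hence $|X(\tilde{\pi})|\leq4$, a contradiction.
\end{proof}

\end{document}
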